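\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary*}{Corollary}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\DD{\mathcal D}\def\PP{\mathcal P}\def\HH{\mathcal H}
\def\G{\Gamma}\def\g{\mathfrak g}
\def\m{\mathbf m}\def\n{\mathbf n}\def\q{\mathbf q}
\def\bX{\overline X}\def\hM{\widehat M}
\def\MLDO{\mathsf{MLDO}}\def\Hol{\mathsf{Hol}}
\def\ad{\operatorname{ad}}

\begin{document}

\title[Modular operators on bounded symmetric domains]{Modular Linear Operators and Rankin-Cohen Brackets\\ on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous linear operators on the holomorphic functions on a bounded symmetric domain that intertwine the actions of an irreducible lattice in two scalar weights. Every such operator is a differential operator of finite order, provided that for Fuchsian groups with cusps one imposes the usual growth condition. For all complex weights it is a sum of Rankin-Cohen brackets and of Kaneko-Koike operators attached to almost holomorphic modular forms. The latter are absent for cocompact lattices and for reducible domains. This extends the structure theorem of Nagatomo, Sakai and Zagier, which concerns differential operators of finite order in one variable.
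\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

A modular linear differential operator (MLDO) of type $(k,k+K)$ is a holomorphic differential operator of finite order that intertwines the actions of a lattice in the weights $k$ and $k+K$. Nagatomo, Sakai and Zagier proved that every MLDO on $SL_2(\Z)$ is a sum of Rankin-Cohen brackets and a multiple of a Kaneko-Koike operator. They also showed that for $k>0$ the MLDOs correspond to the quasimodular forms of weight $K$, and they adapted these statements to the other lattices in $SL_2(\R)$ \cite[Theorems 2 and 8 and \S12]{NSZ}. We strengthen their structure theorem in three directions.
\begin{itemize}
\item The operator need not be assumed to be differential. Continuity suffices, together with the growth condition in the case of Fuchsian groups with cusps. This is a stronger statement already for $SL_2(\Z)$.
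\item The upper half-plane can be replaced by any bounded symmetric domain and the group by any irreducible lattice. This includes the Siegel, Hermitian, orthogonal and Hilbert modular groups and the non-arithmetic ball lattices.
\item The weight $k$ can be any complex number. The dimension of the space of operators is independent of $k$ outside an explicit finite set, where it jumps because of operators of Bol type attached to singular modular forms.
\end{itemize}

In one variable, the passage from modular forms to operators goes back to \cite{CMZ}. Rankin-Cohen brackets in several variables have been constructed by many authors, for instance in \cite{EI,PZ,KP}. Our question is the converse one, namely whether an operator that commutes only with a lattice comes from such brackets. The closest earlier result on continuous operators is the localness theorem of Kobayashi and Pevzner \cite[Theorem 5.3]{KP}, which requires equivariance under a reductive group acting transitively on the target domain. The closest results on the side of quasimodular forms are the structure theorems for nearly holomorphic forms of Shimura \cite{Sh}, Pitale, Saha and Schmidt \cite{PSS} and Horinaga \cite{Ho}. For symplectic groups, the exceptional weights in the last two papers match those that we call critical. The sources of the methods are indicated where they are used.

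One point is not settled here. On an irreducible domain with cusps, the symbols of the Kaneko-Koike operators form a space $M^*$ of leading terms of almost holomorphic forms. We show that the same space occurs for every non-exceptional $k$ and that it is controlled by constant terms, but we do not compute its dimension in general. For cocompact lattices and for reducible domains the answer involves holomorphic modular forms only.

Sections \ref{basics}--\ref{structure} contain the definitions, the examples and the statements for irreducible domains. Sections \ref{coeffs}--\ref{cusps} contain the proofs, and Section \ref{reducible} treats reducible domains.

\section{Review of basic definitions}\label{basics}

Until Section \ref{reducible}, $\DD$ is an irreducible bounded symmetric domain of dimension $d$ and rank $r$. We realize it as the open unit ball for the spectral norm $\|\cdot\|$ in a Jordan triple $V$, and refer to \cite{Lo} for this language. The operators $D(u,v)$ and $Q(z)$ have their usual meaning, so that $Q(z)v=\frac12D(z,v)z$ is antilinear in $v$, and $B(z,v)=1-D(z,v)+Q(z)Q(v)$. Let $a$ be the characteristic multiplicity (we put $a=2$ if $r=1$) and $p\ge 2+a(r-1)$ the genus. Set
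\[ (u|v)=\tfrac1p\operatorname{tr}D(u,v),\qquad z_v=(z|v),\qquad \delta(z)=\det B(z,z)^{1/p}. \]
Then $(1-\|z\|)^r\le\delta(z)\le2(1-\|z\|)$. For the disc $p=2$, and for the Siegel space of degree $r$ we have $a=1$ and $p=r+1$. If $e$ is a tripotent of rank $j$, then $(e|e)=j$ and $V$ is the sum of the eigenspaces $V_2,V_1,V_0$ of $D(e,e)$, with
\begin{equation}\label{peirce} \dim V_2=j+\tfrac a2j(j-1),\qquad 2\dim V_2+\dim V_1=jp. \end{equation}
If $j=r$, then $V_0=0$.

Let $G$ be the universal cover of $\operatorname{Aut}(\DD)^\circ$ and $G_0$ the stabilizer of $0$. A \emph{lattice} $\G\subset G$ is a subgroup of finite index in the inverse image of a lattice of $\operatorname{Aut}(\DD)^\circ$. For $k\in\C$, the group $G$ acts on the space $\Hol(\DD)$ of holomorphic functions by
\[ (f|_kg)(z)=J(g,z)^{-k}f(gz),\qquad J(g,z)=\det g'(z)^{-1/p}. \]
A function on $\DD$ or on $G$ has \emph{moderate growth} if it is $O(\delta(z)^{-N})$ or $O(\delta(g0)^{-N})$ for some $N$.

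A \emph{modular operator} of type $(k,k+K)$ is a linear map $L:\Hol(\DD)\to\Hol(\DD)$, continuous for locally uniform convergence, such that
\[ L(f|_k\gamma)=(Lf)|_{k+K}\gamma\qquad(\gamma\in\G). \]
It is \emph{moderate} if it preserves the functions of moderate growth. An MLDO is a moderate modular differential operator of finite order. For $d=1$ this is the definition of \cite{NSZ}, moderateness being holomorphy at the cusps. The MLDOs of order $\le n$ form the space $\MLDO^{(\le n)}_{k,k+K}(\G)$. Since $\G$ contains a subgroup of finite index in the centre of $G$, there are no non-zero modular operators unless $K$ is rational. We therefore assume that $K$ is real.

The complexified Lie algebra of $G$ is $\g=\g_-\oplus\g_0\oplus\g_+$, where $\g_+=\{X_v\}$ and $\g_-=\{\bX_v\}$, $v\in V$, are abelian and complex conjugate. It acts on $C^\infty(G)$ by left-invariant vector fields, and on $\Hol(\DD)$ by
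\begin{equation}\label{lie}
f|_kX_v=\partial_vf,\qquad f|_k\bX_v=-\beta^k_vf,\qquad f|_k[X_u,\bX_v]=[\partial_u,\beta_v^k]f=\partial_{D(u,v)z}f+k(u|v)f.
\end{equation}
Here $\beta_v^k=\partial_{Q(z)v}+kz_v$, and
\begin{equation}\label{flow}
\bigl(e^{\beta_v^k}f\bigr)(z)=\det B(z,v)^{-k/p}\,f\bigl(B(z,v)^{-1}(z-Q(z)v)\bigr).
\end{equation}
For a tripotent $e\neq0$, the elements $X_e$, $H_e=[X_e,\bX_e]$, $\bX_e$ form an $\mathfrak{sl}_2$-triple. An index $l$, as in $X_l$, $z_l$ or $\beta^k_l$, refers to a fixed orthonormal basis $(v_l)$ of $V$.

The polynomial ring $\PP$ of $V$ is the direct sum of pairwise inequivalent irreducible $G_0$-modules $\PP_\m$, indexed by the partitions $\m=(m_1\ge\dots\ge m_r\ge0)$, with $\PP_\m$ of degree $|\m|$ \cite{FK}. We write $f_\m$ for the components of a power series $f$. The box in row $i$ and column $j$ of a Young diagram has \emph{content} $c(\square)=j-1-\frac a2(i-1)$, and for $\n\subset\m$ we put
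\[ (k)_{\m/\n}=\prod_{\square\in\m/\n}\bigl(k+c(\square)\bigr),\qquad (k)_\m=(k)_{\m/0}. \]
None of these products vanishes for $k=p$. We will use the two formulas
\begin{equation}\label{pieri}
\sum_l z_l\PP_\n=\bigoplus_\square\PP_{\n+\square},\qquad \beta_v^kf=\sum_\square\bigl(k+c(\square)\bigr)(z_vf)_{\n+\square}\quad(f\in\PP_\n),
\end{equation}
where $\square$ runs over the boxes that can be added to $\n$. The first holds because the ideal generated by $\PP_\n$ is $\bigoplus_{\m\supset\n}\PP_\m$ \cite{Up}. For the second, let $\nu>p-1$ and let $\HH_\nu$ be the Bergman space with $\|f\|_\nu^2=\int_\DD|f|^2\delta^{\nu-p}$. The action $|_\nu$ is unitary, so $\beta_v^\nu$ is the adjoint of $\partial_v$. Up to a constant independent of $\m$, the inner product on $\PP_\m$ is $1/(\nu)_\m$ times the Fischer product \cite{FK}, for which $z_v$ is the adjoint of $\partial_v$. This gives the formula for real $k>p-1$, and hence for all $k$.

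Finally, let $M_{K,\m}=M_{K,\m}(\G)$ be the finite-dimensional space of holomorphic maps $h:\DD\to\PP_\m^*$ of moderate growth with
\[ h(\gamma z)(f)=J(\gamma,z)^K\,h(z)\bigl(f\circ\gamma'(z)\bigr)\qquad(\gamma\in\G). \]
In one variable these are the modular forms of weight $K-2m_1$. In the Siegel case they are the forms of highest weight $(K-2m_r,\dots,K-2m_1)$. The space $\hM_K^{(\le n)}(\G)$ of \emph{almost holomorphic forms} of depth $\le n$ consists of the smooth functions $F$ on $\G\backslash G$ of moderate growth that satisfy $F(gu)=J(u,0)^{-K}F(g)$ for $u\in G_0$ and are killed by $\g_-^{n+1}$. In one variable it is isomorphic to the space of quasimodular forms of weight $K$ and depth $\le n$.

\section{Examples: Rankin-Cohen brackets, Bol operators and Kaneko-Koike operators}\label{examples}

A differential operator of order $\le n$ can be written as $Lf(z)=\sigma(z)\bigl(f(z+\cdot)\bigr)$, where $\sigma(z)$ is a linear form on $\PP$ that vanishes in degrees $>n$. Its \emph{symbol} consists of the restrictions of $\sigma$ to the $\PP_\m$ with $|\m|=n$. For a holomorphic map $h:\DD\to\PP_\m^*$, we write $h(\partial)$ for the operator with $\sigma=h$.

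Let $\m\ne0$ and let $s=s(\m)$ be the height of its last column. For $0\le t\le s$, let $\m^{(t)}$ be obtained by deleting the lowest $t$ boxes of this column, and put
\begin{equation}\label{Kt} K_t(\m)=2m_1+p-2-\tfrac a2(2s-t-1). \end{equation}
Thus $K_1(\m)<\dots<K_s(\m)$. Given $k$ and $K$, we call a partition $\m$
\begin{itemize}
\item \emph{regular} if $\m=0$ or $K>K_s(\m)$;
\item \emph{singular of level $t$} if $K=K_t(\m)$ with $1\le t\le s$, and \emph{critical} if moreover $t=s$;
\item \emph{resonant} if it is singular of level $t$ and $(k)_{\m/\m^{(t)}}=0$, that is, if
\[ k=1-m_1+\tfrac a2(i-1)\quad\text{for some $i$ with } s-t<i\le s. \]
\end{itemize}

\begin{proposition}\label{RC}
If $\m$ is regular or resonant, there is a $G$-covariant bilinear differential operator $[h,f]_\m$, defined for holomorphic $h:\DD\to\PP_\m^*$ and $f\in\Hol(\DD)$, that has order $|\m|$ and symbol $h$ as an operator on $f$. For $h\in M_{K,\m}$, the map $[h,\cdot\,]_\m$ is an MLDO of type $(k,k+K)$.
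\end{proposition}

These are our \emph{Rankin-Cohen brackets}. They are constructed in Section \ref{casimir}. In one variable, $m\ge1$ is regular if $K>2m$, and we obtain a multiple of the classical bracket. It is resonant if $K=2m$ and $k=1-m$, and then $[1,f]_m=f^{(m)}$ is Bol's operator.

In higher rank there are many more operators of Bol type. In the Siegel case take $\m=(m,\dots,m)$, so that $M_{K,\m}$ consists of the scalar forms of weight $K-2m$. Then $\m$ is singular of level $t$ exactly when this weight is the singular weight $(t-1)/2$, and it is resonant for $t$ values of $k$. If $h$ happens to be a product $\theta_1\cdots\theta_{t-1}$ of theta series of weight $\frac12$, one sees these $t$ values in the operators
\[ f\mapsto\theta_1\cdots\theta_i\,\det(\partial)^m(\theta_{i+1}\cdots\theta_{t-1}f)\qquad(0\le i<t). \]

The last family comes from almost holomorphic forms. Write $f\mapsto f(\bX)$ for the isomorphism from $\PP$ to the symmetric algebra of $\g_-$ with $z_v\mapsto\bX_v$. We say that $F\in\hM_K$ has \emph{type} $\m$ if $f(\bX)F=0$ whenever $f\in\PP_\n$ and $\n\not\subset\m$. The functions $f(\bX)F$ with $f\in\PP_\m$ are then killed by $\g_-$ and define an element of $M_{K,\m}$ (see \eqref{lift} below), the \emph{leading term} of $F$. Let $M^*_{K,\m}\subset M_{K,\m}$ be the space of all these leading terms. It does not involve $k$. For every $k\in\C$, the formula
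\begin{equation}\label{KK}
\bigl((\Theta_{F,k}f)|_{k+K}g\bigr)(0)=\sum_{\n\subset\m}(k)_{\m/\n}\,\bigl((f|_kg)_\n(\bX)F\bigr)(g)
\end{equation}
defines an MLDO whose symbol is the leading term of $F$, as we will see in Section \ref{coeffs}. For critical $\m$ we call it a \emph{Kaneko-Koike operator}. On $SL_2(\Z)$, with $F$ the completion of $E_2^{(m-1)}$, it is a multiple of the operator of that name in \cite{NSZ}.

\section{Structure theorems}\label{structure}

In both theorems, $\G$ is an arbitrary lattice and $k$ is an arbitrary complex number.

\begin{theorem}\label{local}
Let $L$ be a modular operator of type $(k,k+K)$.

{\rm(a)} If $d\ge2$, or if $\G$ is cocompact, or if $L$ is moderate, then $L$ is an MLDO.

{\rm(b)} If $d=1$, then in every case $L=\sum_{n\ge0}b_n(z)\partial^n$, where the $b_n$ are holomorphic and $(n!\,|b_n|)^{1/n}\to0$ locally uniformly.
\end{theorem}

Infinite order does occur in (b). An example on $SL_2(\Z)$ is $\sum n!^{-2}(E_4E_6/\Delta)^n\mathfrak d^{[n]}$, where the $\mathfrak d^{[n]}$ are the canonical higher Serre derivatives of \cite{NSZ}. It also matters that $L$ is defined on all of $\Hol(\DD)$, since on a Bergman space every Toeplitz operator with bounded $\G$-invariant symbol commutes with $\G$.

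\begin{theorem}\label{main}
Put
\[ M^{[k]}_{K,\m}=\begin{cases}M_{K,\m}&\text{if $\m$ is regular or resonant,}\\ M^*_{K,\m}&\text{if $\m$ is critical and not resonant,}\\ 0&\text{otherwise.}\end{cases} \]
For every $n\ge0$, the symbol gives an exact sequence
\[ 0\longrightarrow\MLDO^{(\le n-1)}_{k,k+K}(\G)\longrightarrow\MLDO^{(\le n)}_{k,k+K}(\G)\longrightarrow\bigoplus_{|\m|=n}M^{[k]}_{K,\m}\longrightarrow0. \]
Hence every MLDO is a sum of Rankin-Cohen brackets and Kaneko-Koike operators.

If $\m$ is critical, then the elements of $M_{K,\m}$ are square integrable, and $M^*_{K,\m}$ is orthogonal to the subspace $M^\circ_{K,\m}$ of forms whose constant terms vanish at all rational boundary components of rank $r-s(\m)$. In particular, for cocompact $\G$ every MLDO is uniquely a sum of Rankin-Cohen brackets.
\end{theorem}

Since $K_1(\m)\ge2m_1$, a non-zero partition contributes only if $m_1\le K/2$. Thus for $K\ge0$ the order is at most $rK/2$, and for $K=0$ the only MLDOs are the scalars. Comparing an arbitrary weight with the weight $k=p$, for which nothing is resonant and the isomorphism \eqref{qm} below holds, we obtain the following.

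\begin{corollary*}
For all $k\in\C$,
\[ \dim\MLDO^{(\le n)}_{k,k+K}(\G)=\dim\hM_K^{(\le n)}(\G)+\sum_{\substack{\m\ \mathrm{resonant}\\|\m|\le n}}\dim\bigl(M_{K,\m}/M^*_{K,\m}\bigr), \]
where $M^*_{K,\m}=0$ in the terms with $\m$ not critical.
\end{corollary*}

As an example, take $\G=Sp_4(\Z)$ and a positive integer $K$. The singular partitions correspond to the constants and to the weights $\det\otimes\operatorname{Sym}^{2j}$. There are no forms of the latter weights on this group (see \cite[\S1.2]{PSS}). The space of all continuous modular operators of type $(k,k+K)$ therefore has dimension
\[ \varepsilon+\sum_{0\le m_2\le m_1\le K/2-1}\dim M_{\det^{K-2m_1}\otimes\operatorname{Sym}^{2m_1-2m_2}}\bigl(Sp_4(\Z)\bigr), \]
where $\varepsilon=1$ if $K$ is even and $k=(3-K)/2$, and $\varepsilon=0$ otherwise.

\section{The expansion coefficients of modular operators}\label{coeffs}

To a continuous linear operator $L$ on $\Hol(\DD)$ we attach the functions
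\[ \Phi_f(g)=\bigl(L(f|_kg^{-1})\big|_{k+K}g\bigr)(0)\qquad(f\in\Hol(\DD),\ g\in G). \]
They determine $L$, because
\begin{equation}\label{recover} \bigl((Lf)|_{k+K}g\bigr)(0)=\Phi_{f|_kg}(g), \end{equation}
and $L$ is modular if and only if they are left $\G$-invariant. For $Z\in\g$, the functions $Z\Phi_f$ belong to the operator $f\mapsto(Lf)|_{k+K}Z-L(f|_kZ)$. Since every function in the image of $\beta_v^{k+K}$ vanishes at $0$, we have
\begin{equation}\label{sys}
\Phi_f(gu)=J(u,0)^{-K}\Phi_{f\circ u^{-1}}(g)\quad(u\in G_0),\qquad \bX_v\Phi_f=\Phi_{\beta_v^kf}.
\end{equation}
If we make $\PP$ into a $\g$-module by $Z\cdot f=-f|_{-K}Z$, the first relation says that $Z\Phi_f=\Phi_{Z\cdot f}$ for $Z\in\g_0$.

A \emph{system above} a partition $\q$ is a linear map $f\mapsto\Phi_f$ from $\bigoplus_{\n\supset\q}\PP_\n$ to $C^\infty(G)$ that satisfies \eqref{sys} and has only finitely many non-zero restrictions $\Phi_\n$ to the spaces $\PP_\n$. These $\n$ form its \emph{support}. A system is \emph{automorphic} if its values are left $\G$-invariant and of moderate growth. If $\m$ is maximal in the support, then $\Phi_\m$ is killed by $\g_-$, so that
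\begin{equation}\label{lift} \Phi_f(g)=J(g,0)^{-K}h(g0)\bigl(f\circ g'(0)^{-1}\bigr)\qquad(f\in\PP_\m) \end{equation}
for a holomorphic map $h:\DD\to\PP_\m^*$. We identify $\Phi_\m$ with $h$. For an automorphic system, $h$ lies in $M_{K,\m}$.

The centre of $U(\g)$ acts on systems through their values. It does not enlarge the support, and it acts by a character on each maximal component. By induction on the support, it acts on any given system through a finite-dimensional quotient. So the values of an automorphic system are automorphic forms, and hence so are all their derivatives.

\begin{lemma}\label{dict}
The map $L\mapsto\Phi$ identifies the differential operators of finite order with the systems above $0$, and the MLDOs with the automorphic ones. It respects orders and symbols. The system of $h(\partial)$, for $h:\DD\to\PP_\m^*$, has $\m$-component $h$ and is supported in
\[ \Lambda(\m)=\{\n\subset\m:(k)_{\m/\n}\ne0\}. \]
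\end{lemma}

\begin{proof}
Given a system, define $L$ by \eqref{recover}. The first relation in \eqref{sys} makes $Lf$ well defined, and the second makes it holomorphic. Let $g_z$ be the transvection taking $0$ to $z$. It is the composite of an element of $\exp\g_-$, the linear map $B(z,z)^{1/2}$ and the translation by $z$. For the operator $Lf(z)=\sigma(z)(f(z+\cdot))$, this factorization gives
\[ \Phi_f(g_z)=\delta(z)^{K/2}\,\sigma(z)\bigl((e^{\beta_z^k}f)\circ B(z,z)^{-1/2}\bigr). \]
Together with \eqref{pieri}, this proves the assertions on orders, symbols and supports. It also shows that $\Phi$ has moderate growth if and only if $\sigma$ does. The last condition is equivalent to the moderateness of $L$, by Cauchy's estimates in one direction and by applying $L$ to polynomials in the other.
\end{proof}

For $F\in\hM_K$, the family $\Psi_f=f(\bX)F$ satisfies \eqref{sys} with $z_v$ in place of $\beta_v^k$. Conversely, every automorphic family of this kind comes from $F=\Psi_1$. By \eqref{pieri}, the rule $\Phi_\n=\Psi_\n/(k)_\n$ therefore gives an isomorphism
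\begin{equation}\label{qm} \hM_K^{(\le n)}(\G)\;\cong\;\MLDO_{k,k+K}^{(\le n)}(\G)\qquad\text{if $(k)_\n\neq0$ for all $\n$}. \end{equation}
This is the analogue of \cite[Theorem 8]{NSZ}. If $F$ has type $\m$, then for the same reason $\Phi_\n=(k)_{\m/\n}\Psi_\n$ is an automorphic system for every $k$. Its operator is \eqref{KK}.

\section{Modular operators are differential operators}\label{localness}

In this section we prove Theorem \ref{local}. The idea is that the coefficients of high degree form a holomorphic section of a bundle of Hilbert spaces with negative curvature along suitable discs. The curvature of such bundles is the subject of Berndtsson's work \cite{Be}. A recursion similar to \eqref{sys} was used by Adachi \cite{Ad} to study invariant holomorphic functions on the bidisc.

Let $L$ be a modular operator. By continuity, for every compact subset of $G$ and every $Y\in U(\g)$ there is a $\theta<1$ with $|Y\Phi_f|\ll\sup_{\theta\DD}|f|$ on that subset. After increasing $\theta$ we get, for each $\nu>p-1$,
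\begin{equation}\label{decay} |Y\Phi_f|\ll\theta^n\|f\|_\nu\qquad(f\text{ homogeneous of degree }n). \end{equation}

\begin{lemma}\label{bochner}
Let $X\in\g_+$ and $H=[X,\bX]$. Let $\eta=(\eta_n)_{n\geq0}$ be a sequence of smooth functions on $G$ with values in finite-dimensional Hilbert spaces. Assume that it and each of its derivatives decay exponentially in $n$, locally uniformly. Suppose that $\bX\eta=S\eta$ and $H\eta=T\eta$, where $S$ and $T=T^*$ are constant operators of degrees $-1$ and $0$ whose norms grow polynomially in $n$. If $[S^*,S]-T\ge C$, then $U=\|\eta\|^2$ satisfies
\[ X\bX\log(1+U)\ge\frac{CU}{1+U},\qquad\text{and}\qquad X\bX\log U\ge C\quad\text{where }U>0. \]
\end{lemma}

\begin{proof}
The hypotheses allow termwise differentiation. We have $X\bX\eta=SX\eta$ and $\bX X\eta=SX\eta-T\eta$. With $\zeta=X\eta+S^*\eta$, it follows that $XU=\langle\zeta,\eta\rangle$ and
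\[ X\bX U=\|X\eta\|^2+\|S\eta\|^2+2\operatorname{Re}\langle SX\eta,\eta\rangle-\langle T\eta,\eta\rangle=\|\zeta\|^2+\bigl\langle([S^*,S]-T)\eta,\eta\bigr\rangle. \]
Now use $|XU|^2\le\|\zeta\|^2U$.
\end{proof}

One case will be used twice. Let $X=X_e$ for a tripotent $e$, let $H\phi=-w\phi$, and let $\mu>0$. Take $\eta_j=\bX^j\phi/\sqrt{j!\,(\mu)_j}$, where $(\mu)_j$ is the ordinary shifted factorial. On the $j$-th term, $[S^*,S]=-(\mu+2j)$ and $T=-(w+2j)$. So, if the decay condition holds,
\begin{equation}\label{W}
X\bX\log W\ge w-\mu,\qquad\text{where}\quad W=W(\phi,\mu)=\sum_{j\ge0}\frac{|\bX^j\phi|^2}{j!\,(\mu)_j}.
\end{equation}

The next lemma is a Koecher principle for operators.

\begin{lemma}\label{koecher}
Under any of the hypotheses of Theorem \ref{local}{\rm(a)}, and for every $\nu>p-1$, the squared norm $U(g)$ of the linear form $f\mapsto\Phi_f(g)$ on $\HH_\nu$ has moderate growth.
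\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{decay}, $U$ is a smooth $\G$-invariant function on $\DD$. This settles the cocompact case.

Suppose that $L$ is moderate. Then $\HH_\nu$ is the union of the closed sets $\{f:|Lf|\le N\delta^{-N}\}$, so Baire's theorem gives $|Lf|\ll\delta^{-N}\|f\|_\nu$ for some $N$. Moreover $f|_kg_z^{-1}=J(g_z^{-1},\cdot)^{\nu-k}\,(f|_\nu g_z^{-1})$, and the first factor is bounded on $\DD$ by a constant times a power of $1/\delta(z)$. The assertion follows.

Now let $d\ge2$. We apply Lemma \ref{bochner} to $X=X_v$ and $\eta=\Phi\in\HH_\nu^*$. Here $S$ and $T$ are the transposes of
\[ \beta=\beta_v^\nu+(k-\nu)z_v\qquad\text{and}\qquad K(v|v)-\partial_{D(v,v)z}. \]
From $(\beta_v^\nu)^*=\partial_v$, the relation $[\partial_v,z_v]=(v|v)$ and \eqref{lie}, we find
\[ [\beta^*,\beta]=\partial_{D(v,v)z}+(2\operatorname{Re}k-\nu)(v|v)+|k-\nu|^2[z_v^*,z_v]. \]
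Transposition reverses commutators, so the unbounded terms cancel in $[S^*,S]-T$. Since multiplication by $z_v$ is bounded on $\HH_\nu$, we get $[S^*,S]-T\ge-N(v|v)$ for all large $N$ and all $v$. On functions on $\DD$, the operator $X_v\bX_v$ computes the Levi form, and $X_v\bX_v\log\delta=-(v|v)$. Hence $\log(U\delta^{-N})$ is plurisubharmonic.

We may replace $\G$ by a subgroup of finite index whose image acts freely. Then $\G\backslash\DD$ is the complement of an analytic set of codimension $\ge2$ in a normal projective variety. For suitable arbitrarily large $N$, the bundle of forms of weight $N$ extends to a line bundle on this variety, generated by modular forms $F_1,\dots,F_q$ of moderate growth. This is due to Baily and Borel \cite{BB} for arithmetic lattices, which include all lattices if $r\ge2$ \cite{Ma}, and to Mok \cite{Mo} for the ball.

The $\G$-invariant function $\log(U\delta^{-N}|F_i|^{-2})$ is plurisubharmonic where $F_i\ne0$. On a normal complex space, plurisubharmonic functions extend across analytic sets of codimension $\ge2$ \cite{GR}. So this function is locally bounded above on the open subset $F_i\ne0$ of the compactification. By compactness, $U\ll\delta^N\sum|F_i|^2$.
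\end{proof}

\begin{proof}[Proof of Theorem \ref{local}{\rm(a)}]
Let $e$ be a tripotent of rank $r$ and $X=X_e$. Since $V_0=0$, the homogeneous polynomials of degree $n$ are spanned by eigenvectors of $\partial_{D(e,e)z}$ with eigenvalues $\ge n$. Let $f$ be one of them, with $n>rK+1$. Then $H_e\Phi_f=-w\Phi_f$ with $w>1$. We show that $\Phi_f=0$.

Put $f_j=(\beta_e^k)^jf/j!$. The series $\sum\tau^jf_j(z)$ is given by \eqref{flow} with $v=\bar\tau e$. The polynomial $\tau\mapsto\det B(z,\bar\tau e)$ has degree $\le2d$, constant term $1$, and no zeros in $|\tau|<1/\|z\|$. For $|\tau|\le1$ it therefore has bounded argument and modulus at least $(1-\|z\|)^{2d}$. So the series is $O((1-\|z\|)^{-N})$ for some $N$, uniformly in $|\tau|\le1$. By Parseval's formula, $\sum\|f_j\|_\nu^2<\infty$ for large $\nu$.

By \eqref{decay}, Lemma \ref{bochner} now applies to
\[ W=W(\Phi_f,1)=\sum_j|\Phi_{f_j}|^2\le U\sum_j\|f_j\|_\nu^2. \]
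Thus $u=\log(1+W)$ satisfies $X\bX u\ge(w-1)W/(1+W)\ge0$. By Lemma \ref{koecher} and $\G$-invariance, $u(g)\ll1+\operatorname{dist}(g0,\G0)$. By reduction theory, $u$ is therefore integrable on $\G\backslash G$.

Take $\chi\in C_c^\infty(G)$ with $\chi\ge0$ and $\int\chi=1$. Then
\[ \int_G\chi(x)\,(X\bX u)(gx)\,dx=\int_G(\bX X\chi)(x)\,u(gx)\,dx. \]
We integrate over $g\in\G\backslash G$, using Tonelli's theorem on the left and Fubini's on the right. This gives $\int X\bX u=\int\bX X\chi\cdot\int u=0$. Hence $W=0$ and $\Phi_f=0$.

Homogeneous expansions converge in $\Hol(\DD)$, so \eqref{recover} shows that $L$ is a differential operator of finite order. It is an MLDO by Lemmas \ref{dict} and \ref{koecher}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}{\rm(b)}]
Put $\phi_n=\Phi_{z^n}$, so that $\bX\phi_n=(k+n)\phi_{n+1}$ and $H\phi_n=(K-2n)\phi_n$. The function $\varrho=\limsup|\phi_n|^{1/n}$ on $\G\backslash\DD$ is everywhere less than $1$. We use the following standard fact. The upper limit of a sequence of subharmonic functions that is locally uniformly bounded above has an upper regularization that is subharmonic or identically $-\infty$, and the two agree almost everywhere. If this regularization is $\G$-invariant and bounded above, it is constant, since $\G\backslash\DD$ is a compact Riemann surface with finitely many punctures.

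By Stirling's formula, the coefficient of $|\phi_{n+j}|^2$ in $W(\phi_n,2n)$ is, for large $n$,
\[ \frac{|(k+n)_j|^2}{j!\,(2n)_j}=\exp\bigl(n\psi(j/n)+O(\log(n+j))\bigr), \]
where $\psi(x)=2(1+x)\log(1+x)-x\log x-(2+x)\log(2+x)+\log4$. Hence
\[ \limsup_{n\to\infty}\frac1n\log W(\phi_n,2n)=\sup_{x\ge0}\bigl(\psi(x)+2(1+x)\log\varrho\bigr)=2\log\frac{2\varrho}{1+\sqrt{1-\varrho^2}}. \]
For the lower bound here, one takes a single term with $n+j$ in a subsequence realizing $\varrho$ and $j/n\to x$. The right side is less than $\log4$ and strictly increasing in $\varrho$. By \eqref{W}, the function $\log W(\phi_n,2n)-K\log\delta$ is subharmonic. So the right side is bounded by a constant that it attains almost everywhere. It follows that $\varrho\le\varrho_0$ everywhere, for some $\varrho_0<1$.

By the binomial series, $u=\limsup\frac1n\log W(\phi_n,1)$ is then at most $2\log\frac{\varrho_0}{1-\varrho_0}$. By \eqref{W}, its regularization $u^*$ is either identically $-\infty$ or such that $u^*+2\log\delta$ is subharmonic. In the second case $u^*$ would be subharmonic, hence constant, whereas $\log\delta$ is strictly superharmonic. So $u=-\infty$, and Hartogs's lemma shows that $|\phi_n|^{1/n}\to0$ locally uniformly.

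By \eqref{recover}, this gives $|Lf(z)|\ll_\epsilon\sup_{|z'-z|\le\epsilon}|f(z')|$ for every small $\epsilon>0$, locally uniformly in $z$. The assertion follows with $b_n(z)=L\bigl((\cdot-z)^n\bigr)(z)/n!$.
\end{proof}

\section{The Casimir operator and Rankin-Cohen brackets}\label{casimir}

We construct operators by projecting to eigenspaces of the Casimir element, as is done in equivariant quantization \cite{DLO,BM}. Normalize it as $\Omega=\sum X_l\bX_l+\Omega_0$ with $\Omega_0$ central in $U(\g_0)$, and let $\omega(\n)$ be the scalar by which $\Omega_0$ acts on $\PP_\n$. For every system,
\begin{equation}\label{rec} \bigl(\Omega-\omega(\n)\bigr)\Phi_f=\sum_lX_l\Phi_{\beta_l^kf}\qquad(f\in\PP_\n). \end{equation}

On the $\g$-module $\PP$, the element $\Omega$ preserves degrees and commutes with all $\partial_v$, so it is a scalar. Since $\sum D(v_l,v_l)=p$, it follows that on $\PP_\n$, up to additive constants independent of $\n$,
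\[ \Omega_0=\sum_l\partial_l\beta_l^{-K}=(p-K)|\n|+R,\qquad R=\sum_l\beta_l^0\partial_l. \]
The symmetry $(Q(z)u|v)=(Q(z)v|u)$ gives $[R,z_v]=2\beta_v^0$. By \eqref{pieri}, the eigenvalue of $R$ therefore increases by $2c(\square)$ when a box is added. Thus
\begin{equation}\label{omega}
\omega(\n)-\omega(\m)=\sum_{\square\in\m/\n}\bigl(K-p-2c(\square)\bigr)\quad(\n\subset\m),\qquad \omega(\m^{(t)})-\omega(\m)=t\bigl(K-K_t(\m)\bigr).
\end{equation}

\begin{lemma}\label{comb}
Let $1\le t\le s(\m)$ and $K\ge K_t(\m)$. Suppose that $\n\subsetneq\m$ lacks at most $t$ boxes of the last column of $\m$. Then $\omega(\n)>\omega(\m)$, unless $K=K_t(\m)$ and $\n=\m^{(t)}$.
\end{lemma}

\begin{proof}
The mean content of $\m/\m^{(t)}$ is $(K_t(\m)-p)/2$. The first $s-t$ rows of $\n$ and $\m$ agree, so each non-empty column of $\m/\n$ starts in a row $>s-t$ and ends in a row $\ge s$. Its mean content is therefore at most that of $\m/\m^{(t)}$, with equality only if it is this strip. Now sum \eqref{omega} by columns.
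\end{proof}

Call a system \emph{$\m$-pure} if it is supported in $\Lambda(\m)$ and killed by a power of $\Omega-\omega(\m)$.

\begin{lemma}\label{extend}
Let $\q\subset\q'\subset\m$. Suppose that $\omega(\n)\ne\omega(\m)$ for all $\n\in\Lambda(\m)$ that contain $\q$ but not $\q'$. Then every $\m$-pure system above $\q'$ extends uniquely to an $\m$-pure system above $\q$. The extension of an automorphic system is automorphic.
\end{lemma}

\begin{proof}
Consider the restriction map from systems above $\q$ to systems above $\q'$, both supported in $\Lambda(\m)$. It is surjective. Indeed, if $h$ is a maximal component of a system above $\q'$, with index $\n$, we can remove it by subtracting the system of $h(\partial)$, which is supported in $\Lambda(\n)\subset\Lambda(\m)$, and then continue by induction.

By \eqref{rec}, a system is killed by the product of the operators $\Omega-\omega(\n)$ over its support. So both spaces are sums of generalized eigenspaces of $\Omega$, and the eigenvalue $\omega(\m)$ does not occur in the kernel of the restriction map. This proves the first assertion.

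For a new index $\n\in\Lambda(\m)$, the inverse of $\Omega-\omega(\n)$ on the values of the extension is a polynomial in $\Omega$. By \eqref{rec} and descending induction, the new values lie in the $\g$-module generated by the old ones. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RC}]
We have $\omega(\n)\ne\omega(\m)$ for all $\n\in\Lambda(\m)$ other than $\m$. For regular $\m$ this is Lemma \ref{comb} with $t=s$. If $\m$ is resonant of level $t$, then every $\n\in\Lambda(\m)$ contains the box of $\m/\m^{(t)}$ with content $-k$. It therefore lacks fewer than $t$ boxes of the last column, and Lemma \ref{comb} applies again.

Now $h$ is an $\m$-pure system above $\m$, and we define $[h,\cdot\,]_\m$ as its extension to a system above $0$. Explicitly,
\[ [h,\cdot\,]_\m=\Biggl(\,\prod_{\n\in\Lambda(\m),\ \n\ne\m}\frac{\Omega-\omega(\n)}{\omega(\m)-\omega(\n)}\Biggr)\,h(\partial). \]
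Since $\g$ acts on operators by commutators with first-order operators, this is a bilinear differential operator. The uniqueness in Lemma \ref{extend} shows that the extension commutes with left translations, which is the $G$-covariance.
\end{proof}

\section{Cocompact and non-cocompact lattices}\label{cusps}

To show that there are no further operators, we integrate by parts on $\G\backslash G$. For cocompact lattices this needs no justification. For the others we must control the constant terms, and we first recall the facts that we use.

Every proper maximal cuspidal parabolic subgroup $P$ is the stabilizer of a boundary component. For arithmetic lattices this is \cite[3.7]{BB}, and for $r=1$ it is clear (the reduction theory in that case is in \cite{GaR}). If the component has rank $r-j$, there is a tripotent $e$ of rank $j$ with
\[ P=NAM,\qquad A=\exp\R Y_e,\qquad Y_e=X_e+\bX_e. \]
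The complexified Lie algebra $\mathfrak n$ of $N$ is the sum of the eigenspaces of $\ad Y_e$ with positive eigenvalue, and $(\G\cap P)N\backslash NM$ has finite volume.

The element $Y_e$ is conjugate to $H_e$, which has eigenvalues in $\{0,1,2\}$ on $\g_+$. By the representation theory of $\mathfrak{sl}_2$, its eigenspace decomposition on $\g_0$ is $\g_0^{-1}\oplus\g_0^0\oplus\g_0^1$, with $\dim\g_0^1=\dim V_1$. By \eqref{peirce},
\[ \rho_e:=\tfrac12\operatorname{tr}(\ad Y_e|_{\mathfrak n})=\dim V_2+\dim V_1=j\bigl(p-1-\tfrac a2(j-1)\bigr). \]

The constant term of an automorphic form $\phi$ along $P$ has a finite expansion
\[ \phi_P\bigl(\exp(xY_e)g\bigr)=\sum e^{\lambda x}x^i\phi_{\lambda,i}(g). \]
The numbers $\lambda$ that occur are the \emph{exponents} of $\phi$, and differentiation introduces no new ones. On a Siegel set, $\phi-\phi_P$ decreases rapidly in the simple root belonging to $P$, so the growth in that root is governed by the exponents along $P$. This gives the standard criterion (see \cite[Chapter 5]{La} and \cite[I.4.1]{MW}): \emph{a product $\phi\bar\phi'$ of automorphic forms is integrable if $\operatorname{Re}(\lambda+\lambda')<2\rho_e$ for every $P$ and all exponents $\lambda$ of $\phi$ and $\lambda'$ of $\phi'$ along $P$.} The same then holds for their derivatives, so we may integrate by parts.

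The following computation is modelled on the analysis of the Siegel operator in \cite{We} and of constant terms in \cite{PSS,Ho}.

\begin{lemma}\label{exponents}
Every exponent along $P$ of a value of an automorphic system equals $j(K-2n_1)$ for some $\n$ in the support with $n_1=\dots=n_j$.
\end{lemma}

\begin{proof}
The part of the constant term belonging to an exponent $\lambda$ is a non-zero system. Let $\n$ be maximal in its support and let $\phi$ be the corresponding component. Then $\phi$ is killed by $\g_-$, and at points of $P$ also by $\mathfrak n$. It does not vanish on $P$, because $G=PG_0$.

If $Z$ commutes with $X_e$ and is an eigenvector of $\ad H_e$, then $\exp(\ad\bX_e)Z$ is an eigenvector of $\ad Y_e$ with the same eigenvalue. We apply this to $Z\in\g_0^1$ and to $Z=X_{e'}$, where $e'$ is a tripotent such that $e-e'$ is a tripotent orthogonal to $e'$. We find that $\mathfrak n+\g_-$ contains $\g_0^1$ and $Y_{e'}-H_{e'}$. Hence, for $g\in P$, the linear form $f\mapsto\phi_f(g)$ factors through $E=\PP_\n/\g_0^1\PP_\n$, and
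\begin{equation}\label{ode} \phi_f\bigl(g\exp xY_{e'}\bigr)=\phi_{\exp(xH_{e'})\cdot f}(g). \end{equation}
The $\g_0^0$-module $E$ is irreducible and isomorphic to the lowest eigenspace of $H_e$ in $\PP_\n$. Choose a frame $e_1,\dots,e_r$ with $e=e_1+\dots+e_j$. This eigenspace contains the extreme weight vector (the conical polynomial), on which $H_{e_i}$ acts by $K-2n_i$ \cite{FK}. So \eqref{ode} with $e'=e$ gives $\lambda=\sum_{i\le j}(K-2n_i)$.

If $e'$ has rank $1$, then $Y_{e'}-Y_e/j$ lies in the Lie algebra of $M$ and generates a measure-preserving flow on $(\G\cap P)N\backslash NM$. Let $f$ be an eigenvector of $H_{e'}-H_e/j$ with eigenvalue $\kappa\neq0$. By \eqref{ode}, the flow multiplies $\phi_f$ by $e^{\kappa x}$. Since $\kappa$ is real, Poincar\'e recurrence forces $\phi_f=0$ on $NM$.

Thus a non-zero linear form on $E$ is annihilated by all the elements $H_{e'}-H_e/j$. These generate the derived algebra $\mathfrak s$ of the structure algebra $[X_{V_2},\bX_{V_2}]$ of the Jordan algebra $V_2$, and $\mathfrak s$ is an ideal of $\g_0^0$. So $\mathfrak sE$ is a proper submodule of $E$, and hence zero. As $H_{e_1}-H_{e_j}\in\mathfrak s$, we get $n_1=n_j$.
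\end{proof}

Suppose that $\m$ is not regular and $h\in M_{K,\m}$. By Lemma \ref{exponents}, the constant term $h_P$ vanishes unless $j\le s$, and then its only possible exponent is
\begin{equation}\label{small} j(K-2m_1)\le\rho_e-j\bigl(1+\tfrac a2(s-j)\bigr). \end{equation}
So $h$ and its derivatives are square integrable. We define the iterated divergences of $h$ by $h^{(0)}=h$ and
\[ h^{(i)}_f=\sum_lX_l\,h^{(i-1)}_{\pi(z_lf)}\qquad\bigl(f\in\PP_{\m^{(i)}},\ 1\le i\le s\bigr), \]
where $\pi$ is the projection to $\PP_{\m^{(i-1)}}$. They satisfy the first relation in \eqref{sys}. For two families of this kind on $\PP_\n$ we put $\langle\phi,\phi'\rangle=\sum_f\int_{\G\backslash G}\phi_f\overline{\phi'_f}$, where $f$ runs over a basis that is orthonormal for the Fischer product.

The next statement is a case of the familiar restrictions on unitary highest weight modules \cite{EHW}, and for Siegel modular forms it goes back to \cite{We}. We include a short proof.

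\begin{proposition}\label{vanish}
If $\m$ is not regular and $0\ne h\in M_{K,\m}$, then $\m$ is singular of some level $t$, and $h^{(t)}=0$.
\end{proposition}

\begin{proof}
Let $t\ge1$ be minimal with $K\le K_t(\m)$. On the values of $h^{(t)}$, the elements $\Omega$ and $\Omega_0$ act by $\omega(\m)$ and $\omega(\m^{(t)})$. By \eqref{omega} and integration by parts,
\[ \sum_l\|\bX_lh^{(t)}\|^2=t\bigl(K-K_t(\m)\bigr)\|h^{(t)}\|^2\le0. \]
So $h^{(t)}$ is killed by $\g_-$. Its values are sums of $X_l$-derivatives, so another integration by parts gives $h^{(t)}=0$.

Suppose that $K\ne K_t(\m)$. The partitions between $\m^{(t)}$ and $\m$ are the $\m^{(i)}$, and $\omega(\m^{(i)})\ne\omega(\m)$ for $1\le i\le t$. Lemma \ref{extend}, with $k=p$, extends $h$ to an $\m$-pure system $\Phi$ above $\m^{(t)}$. By uniqueness, $\Omega\Phi=\omega(\m)\Phi$. Then \eqref{rec} shows inductively that $\Phi_{\m^{(i)}}$ is a multiple of $h^{(i)}$, so $\Phi_{\m^{(t)}}=0$. By \eqref{sys} and \eqref{pieri} this forces $\Phi=0$, which contradicts $h\ne0$.
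\end{proof}

We can now compute the obstruction to the existence of an operator with a given singular symbol.

\begin{proposition}\label{obstruct}
Let $\m$ be singular of level $t$ and let $\Phi$ be an automorphic system above $\m^{(t)}$. Let $h\in M_{K,\m}$, and assume that $h\in M^\circ_{K,\m}$ if $t=s$. Then
\[ (k)_{\m/\m^{(t)}}\,\langle\Phi_\m,h\rangle=0. \]
\end{proposition}

\begin{proof}
We first check convergence, for which only the $P$ with $h_P\ne0$ matter. If $t<s$, every $\n\supset\m^{(t)}$ has $n_1\ge m_1$. By Lemma \ref{exponents} and \eqref{small}, the sum of an exponent of $\Phi$ and one of $h$ is then at most $2\rho_e-2j$. If $t=s$, we have $n_1\ge m_1-1$ and $j<s$, and the sum is at most $2\rho_e-aj(s-j)$. In both cases it is less than $2\rho_e$.

Let $c_i$ be the content of the box $\m^{(i-1)}/\m^{(i)}$. We integrate by parts and use \eqref{sys}, \eqref{pieri} and the orthogonality of different $G_0$-types. This gives
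\begin{align*}
\langle\Phi_{\m^{(i)}},h^{(i)}\rangle&=-(k+c_i)\sum_{f,l}\int\Phi_{\pi(z_lf)}\,\overline{h^{(i-1)}_{\pi(z_lf)}}\\
&=-(k+c_i)\,\kappa_i\,\langle\Phi_{\m^{(i-1)}},h^{(i-1)}\rangle.
\end{align*}
Here $\kappa_i=\sum_l(\pi z_l)(\pi z_l)^*$ is a scalar on $\PP_{\m^{(i-1)}}$ by Schur's lemma, and it is positive by \eqref{pieri}. Since $h^{(t)}=0$, the proposition follows by applying this for $i=t,\dots,1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Square integrability in the critical case follows from \eqref{small}. The orthogonality of $M^*_{K,\m}$ and $M^\circ_{K,\m}$ follows from Proposition \ref{obstruct}, applied to $\Theta_{F,p}$.

By Proposition \ref{RC} and \eqref{KK}, each element of $M^{[k]}_{K,\m}$ is the $\m$-component of an MLDO supported in $\{\n\subset\m\}$. It remains to show that every automorphic system $\Phi$ above $0$ is a sum of these operators, with each $\m$ contained in a member of its support. We use induction on the number of partitions that are contained in a member of the support. Since $\Omega$ does not enlarge supports, we may assume that $\Phi$ is a generalized eigenvector of $\Omega$. Then $\omega$ takes the same value on all maximal members of the support.

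If some maximal member $\m$ is regular or resonant, we subtract $[\Phi_\m,\cdot\,]_\m$ and apply the induction hypothesis. Otherwise every maximal member $\m$ is singular, by Proposition \ref{vanish}, and is not resonant. It is then critical, by Proposition \ref{obstruct} with $h=\Phi_\m$. Fix one such $\m$ and put $\m'=\m^{(s)}$.

We claim that $\m$ is the only maximal member containing $\m'$. If $\q$ is one, then $\q\ne\m'$ and $\omega(\q)=\omega(\m)=\omega(\m')$. By Lemma \ref{comb}, $\m'$ is obtained from $\q$ by deleting its whole last column. Hence $q_1=m'_1+1=m_1$. As both partitions are critical, \eqref{Kt} gives $s(\q)=s(\m)$. So $\q=\m$, as claimed.

The restriction of $\Phi$ to the partitions containing $\m'$ is therefore supported on the chain $\m'\subset\n\subset\m$. Since $\m$ is not resonant, we can define
\[ \Phi'_\n=\frac{(p)_{\m/\n}}{(k)_{\m/\n}}\,\Phi_\n\qquad(\m'\subset\n\subset\m). \]
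By \eqref{pieri}, this is an $\m$-pure automorphic system above $\m'$ for the weight $p$ in place of $k$. By Lemmas \ref{comb} and \ref{extend}, it extends to such a system above $0$. The family $\Phi'_\n/(p)_{\m/\n}$ then comes from an almost holomorphic form $F$ of type $\m$ with leading term $\Phi_\m$. Thus $\Phi_\m\in M^*_{K,\m}$. We subtract $\Theta_{F,k}$ and apply the induction hypothesis.
\end{proof}

\section{Reducible domains}\label{reducible}

Now let $\DD=\prod\DD_\alpha$ have at least two irreducible factors, and let $\G$ be an irreducible lattice, for example a Hilbert or Hilbert-Siegel modular group. The weights $k=(k_\alpha)$, $K=(K_\alpha)$ and the partitions $\m=(\m_\alpha)$ are now tuples, and $\PP_\m=\bigotimes\PP_{\m_\alpha}$. The terms regular and resonant apply to each $\m_\alpha$ separately, with respect to $k_\alpha$ and $K_\alpha$. Here the answer is simpler, because there are no Kaneko-Koike operators. This is consistent with Horinaga's theorem \cite{Ho} that nearly holomorphic Hilbert-Siegel forms over a field other than $\mathbb Q$ generate semisimple modules.

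\begin{theorem}
For all $k$ and $K$, every modular operator of type $(k,k+K)$ on $\G$ is an MLDO. It can be written uniquely as a sum of Rankin-Cohen brackets $[h_\m,\cdot\,]_\m$ with $h_\m\in M_{K,\m}(\G)$, where $\m$ runs over the tuples in which every $\m_\alpha$ is regular or resonant.
\end{theorem}

\begin{proof}
The formulas of Sections \ref{basics} and \ref{coeffs} hold factor by factor. In Lemma \ref{koecher}, the operator $\beta_v^k-\beta_v^\nu$ is still multiplication by a linear function. The same computation shows that $\log(U\det B(z,z)^{-N})$ is plurisubharmonic for large $N$. The lattice is arithmetic \cite{Ma} and its Baily-Borel boundary has codimension $\ge2$, so $U$ has moderate growth. The proof of Theorem \ref{local}(a), with $e$ a tripotent that is maximal in every factor, now gives the first assertion.

Each factor has its own Casimir element. Lemma \ref{extend} holds with joint generalized eigenspaces and with $\omega(\n)$ replaced by the tuple $(\omega(\n_\alpha))$. By Lemma \ref{comb}, the bracket therefore exists whenever every $\m_\alpha$ is regular or resonant.

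A proper maximal cuspidal parabolic subgroup belongs to a tripotent $e=\sum e_\alpha$ in which every $e_\alpha$ has rank $j_\alpha\ge1$ \cite[3.7]{BB}, and $\rho_e=\sum\rho_{e_\alpha}$. In the proof of Lemma \ref{exponents}, the flow of $Y_{e_\alpha}$ multiplies $\phi|_P$ by $e^{\lambda_\alpha x}$. Here $\lambda_\alpha=j_\alpha(K_\alpha-2n_{\alpha,1})$, and the first $j_\alpha$ parts of $\n_\alpha$ are equal. The element $Y_{e_\alpha}/\rho_{e_\alpha}-Y_{e_{\alpha'}}/\rho_{e_{\alpha'}}$ also lies in the Lie algebra of $M$. So Poincar\'e recurrence gives
\[ \lambda/\rho_e=\lambda_\alpha/\rho_{e_\alpha}\qquad\text{for every }\alpha. \]
Convergence can therefore be tested in any one factor.

Suppose that $\m_\alpha$ is not regular and $0\neq h\in M_{K,\m}$. Testing in the factor $\alpha$ shows that the exponents of $h$ are less than $\rho_e$. Hence Proposition \ref{vanish} holds, with boxes removed from $\m_\alpha$ only.

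In Proposition \ref{obstruct} we test instead in a factor $\alpha'\ne\alpha$. Every $\n$ that occurs has $\n_{\alpha'}\supset\m_{\alpha'}$. So wherever $h_P\neq0$, the exponents of $\Phi$ are at most that of $h$. The proposition thus holds for all $h\in M_{K,\m}$, even when $\m_\alpha$ is critical.

It follows that if $\m$ is maximal in the support of an MLDO, then every $\m_\alpha$ is regular or resonant. We subtract the corresponding bracket and conclude by induction. Uniqueness follows by looking at a maximal $\m$ with $h_\m\ne0$.
\end{proof}

\end{document}
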